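\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,theorem,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ob}[thm]{Observation}
\def\pf{\noindent{\emph{Proof.}}~~}
\def\qed{\hfill$\square$\medskip}

\title{The saturation number of cycles of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
The saturation number $sat(n,C_k)$ is the least number of edges in an edge-maximal $C_k$-free graph on $n$ vertices. In 1978, Bollob\'as asked for estimates of this function for $3\le k\le n$. Good estimates have been available when $k$ is small compared with $n$ and when $k=n$. We determine the order of $sat(n,C_k)-n$ over the whole range: for large $n$ and all $5\le k\le n$,
$$sat(n,C_k)=n+\Theta\Big(\frac nk+\frac{n}{n-k+1}+\log n\Big),$$
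with absolute implied constants. In particular, $sat(n,C_{\lfloor\alpha n\rfloor})=n+\Theta(\log n)$ for every fixed $0<\alpha<1$, although $sat(n,C_n)=\lceil 3n/2\rceil$. We also prove that $sat(n,C_k)=n+(1+o(1))n/k$ whenever $k\to\infty$ and $k=o(n/\log n)$.\\

\noindent\textbf{Keywords:} saturation number; long cycles; cycle lengths
\end{abstract}

\section{Introduction}

We work with finite simple graphs. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of a graph $G$. A \emph{non-edge} is a pair of distinct non-adjacent vertices. A $k$-path or a $k$-cycle has $k$ edges. For integers $a,b$, let $[a,b]:=\{a,a+1,\ldots,b\}$ and $[b]:=[1,b]$. Logarithms have base $2$, and implied constants are absolute unless we say otherwise.

A graph $G$ is \emph{$F$-saturated} if it contains no copy of $F$, while adding any non-edge creates one. The \emph{saturation number} $sat(n,F)$ is the least number of edges in such a graph on $n$ vertices. Its study goes back to Erd\H{o}s, Hajnal and Moon~\cite{EHM}, who determined it for cliques. K\'aszonyi and Tuza~\cite{KT} proved that $sat(n,F)\le c_Fn$, where $c_F$ depends only on $F$. We refer to \cite{survey} for a survey.

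Cycles have received particular attention. Exact results are known for the shortest cycles and for the longest one.

\begin{thm}\label{exact}
We have $sat(n,C_3)=n-1$ for $n\ge3$, and
\begin{enumerate}[(a)]
\item {\bf\cite{Oll}} $sat(n,C_4)=\lfloor(3n-5)/2\rfloor$ for $n\ge5$;
\item {\bf\cite{Chen}} $sat(n,C_5)=\lceil10(n-1)/7\rceil$ for $n\ge21$;
\item {\bf\cite{B72,CE,CES,LJZY}} $sat(n,C_n)=\lceil3n/2\rceil$ for $n\ge20$.
\end{enumerate}
\end{thm}

Lan, Shi, Wang and Zhang~\cite{LSWZ} proved that $sat(n,C_6)=4n/3+O(1)$. For longer cycles and $n$ large in terms of $k$, Barefoot et al.~\cite{BCE} showed that $sat(n,C_k)-n$ has order $n/k$. Their bounds were improved by Gould, \L uczak and Schmitt~\cite{GLS}, and then by F\"uredi and Kim.

\begin{thm}[\cite{FK}]\label{FK}
For all $n\ge k\ge5$, we have $sat(n,C_k)>n+\frac{n}{k+2}-1$. If $k\ge7$ and $n\ge2k-5$, then $sat(n,C_k)<n+\frac{n}{k-4}+\binom{k-4}{2}$.
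\end{thm}

F\"uredi and Kim conjectured that the coefficient of $n$ in their upper bound is correct for each large fixed $k$. Mohammadian, Poursoltani and Tayfeh-Rezaie~\cite{MPT} proved this for large even $k$. The original problem, however, does not keep $k$ fixed.

\begin{prob}[Bollob\'as \cite{Bol}; see \cite{BCE,GLS}]\label{prob}
Estimate $sat(n,C_k)$ for $3\le k\le n$.
\end{prob}

A $C_k$-saturated graph is connected, so the quantity to be estimated is $sat(n,C_k)-n$. Theorem~\ref{FK} gives its order for $k=O(n^{1/3})$. To our knowledge, every earlier upper bound has an additive term at least linear in $k$, and even the leading term of $sat(n,C_k)$ was unknown for $k$ proportional to $n$. (For $k\ge n/2$, Ma, Hou, Hei and Gao~\cite{MHHG} treated the different problem in which all cycles of length at least $k$ are forbidden.) We solve Problem~\ref{prob} up to a constant factor in $sat(n,C_k)-n$.

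\begin{thm}\label{main}
There exist absolute constants $c,C,n_0>0$ such that the following hold for all $n\ge n_0$ and $5\le k\le n$.
\begin{enumerate}[(a)]
\item $\displaystyle c\Big(\frac nk+\frac n{n-k+1}+\log n\Big)\le sat(n,C_k)-n\le C\Big(\frac nk+\frac n{n-k+1}+\log n\Big)$.
\item If $k\le n/2$, then $\displaystyle sat(n,C_k)=n+\frac nk+O\Big(\frac n{k^2}+\sqrt{\frac nk}+\log k\Big)$.
\end{enumerate}
\end{thm}

Thus there are three ranges. The difference $sat(n,C_k)-n$ has order $n/k$ until $k$ reaches $n/\log n$. It then has order $\log n$ until $n-k$ falls to $n/\log n$, after which it grows like $n/(n-k+1)$. In particular, for $k\ge5$ we have $sat(n,C_k)=(1+o(1))n$ if and only if both $k$ and $n-k$ tend to infinity. Part ($b$) gives the asymptotic value $n/k$ of the difference when $k\to\infty$ and $k=o(n/\log n)$. We do not determine the best constants in the other two ranges.

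Three earlier ideas enter the proof. F\"uredi and Kim~\cite{FK} attach long parallel paths to a graph whose path lengths miss one value. Wheel-like cycle-saturated graphs appear in \cite{GLS}. Obtaining many cycle lengths from logarithmically many extra edges, and the matching count of cycles, are familiar from Bondy's problem on sparse pancyclic graphs~\cite{B71}. The difficulty here is that the long paths used to vary the lengths must themselves admit no new edge, while the length $k$ never occurs.

Section 2 proves the lower bounds and reduces Theorem~\ref{main} to Theorems~\ref{short} and~\ref{long}. Section 3 describes the parts from which our graphs are built; the proofs of its lemmas are in the Appendix. Theorems~\ref{short} and~\ref{long} are proved in Sections 4 and 5. One more term is needed. A non-edge $xy$ of $G$ is \emph{closed} if $G+xy$ has a $k$-cycle through $xy$, and \emph{open} otherwise.

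\section{Proof of Theorem~\ref{main}}

\begin{lem}\label{greedy}
If $G$ is a $C_k$-free graph on $n$ vertices with $t$ open non-edges, then $sat(n,C_k)\le e(G)+t$.
\end{lem}

\pf Extend $G$ to an edge-maximal $C_k$-free graph on the same vertex set. No closed non-edge of $G$ is added.\qed

\begin{lem}\label{lower}
Let $n\ge k\ge5$, and let $G$ be a $C_k$-saturated graph with $n$ vertices and $n+r$ edges. Then $r\ge0$ and
$$n\le(6r+2)\min\{n-k+4,\ 2^{r+1}+4\}.$$
\end{lem}

\pf The graph $G$ is connected. No two leaves have a common neighbour, and no leaf has a neighbour of degree two, since in either case some new edge would lie only in a triangle. Let $G'$ be obtained by deleting all leaves. Then $G'$ is connected, has minimum degree at least two, and satisfies $|G'|\ge n/2$ and $e(G')=|G'|+r$. Hence $r\ge0$. Every non-edge of $G'$ is closed in $G'$.

If $r=0$, then $G'$ is a cycle. Otherwise $G'$ has at most $2r$ vertices of degree at least three, and suppressing the vertices of degree two leaves a multigraph with at most $3r$ edges. In both cases $G'$ has an induced path $v_1\cdots v_t$ (possibly empty) of vertices of degree two, with $t+1\ge n/(6r+2)$.

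Let $j\in[3,t]\setminus\{k\}$, and take a $k$-cycle of $G'+v_1v_j$ through $v_1v_j$. If it contained one of $v_2,\ldots,v_{j-1}$, it would be the cycle $v_1\cdots v_jv_1$, contrary to $j\ne k$. So we may replace $v_1v_j$ by $v_1\cdots v_j$ and obtain a $(k+j-2)$-cycle of $G'$. Thus $G'$ has cycles of at least $t-3$ different lengths in $[k+1,n]$. Its cycle space has dimension $r+1$, so $t-3\le\min\{n-k,2^{r+1}\}$.\qed

The upper bounds come from the next two results.

\begin{thm}\label{short}
If $k\ge1000$ and $n\ge5k$, then $sat(n,C_k)\le n+n/k+O\big(n/k^2+\sqrt{n/k}+\log k\big)$.
\end{thm}

\begin{thm}\label{long}
If $k$ is sufficiently large and $k+1000\le n\le5k$, then $sat(n,C_k)\le n+O\big(k/(n-k)+\log k\big)$.
\end{thm}

\noindent{\bf Proof of Theorem~\ref{main}:} Let $r=sat(n,C_k)-n$. By Theorem~\ref{FK} and Lemma~\ref{lower},
$$r>\frac n{k+2}-1,\qquad r\ge\frac{n}{6(n-k+4)}-\frac13,\qquad r\ge\log n-\log\log n-O(1).$$
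These give the lower bounds in ($a$) and ($b$).

If $k$ is bounded by an absolute constant, then both upper bounds follow from $sat(n,F)\le c_Fn$. So assume that $k$ is large. Theorems~\ref{short} and~\ref{long} give the upper bound in ($b$), and also that in ($a$) when $n-k\ge1000$. Suppose $n-k<1000$. By Theorem~\ref{exact}($c$), there is a $C_k$-saturated graph with $k$ vertices and $\lceil3k/2\rceil$ edges. Add $n-k$ isolated vertices. Every open non-edge contains one of them, so $sat(n,C_k)\le1002n$ by Lemma~\ref{greedy}. This proves ($a$).\qed

\section{Several Lemmas}

\begin{defn}\label{pieces}
A \emph{piece} is one of the following graphs, each with two specified \emph{ends}.
\begin{enumerate}[(1)]
\item The \emph{bundle} $\Theta(\ell,p)$ consists of $p$ internally disjoint $\ell$-paths between its ends, where $p=1$ or $\ell\ge2$. In particular, a path is a bundle.
\item The \emph{zigzag} $Z(d,m)$ is obtained from a path $v_0v_1\cdots v_q$, where $q=(2m+1)d+2$, by adding the edges $v_0v_{2id+1}$ and $v_{(2i-1)d+1}v_q$ for all $i\in[m]$. Its ends are $v_0$ and $v_q$.
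\item Let $0\in S\subseteq[0,16]$ and $r=\max S$. The \emph{fan} $F(S)$ is obtained from a path $v_0v_1\cdots v_{r+1}$ by adding the edges $v_0v_{r+1-i}$ for all $i\in S\setminus\{r\}$, and attaching a pendant $20$-path at each of $v_0$ and $v_{r+1}$. Its ends are its two leaves.
\end{enumerate}
\end{defn}

A \emph{link} is a concatenation of pieces, in which the second end of each piece is identified with the first end of the next. A \emph{route} of a link $B$ is a path between its two ends. Let $\eta(B)$ and $\lambda(B)$ be the least and the greatest length of a route, and put
$$\Sigma(B):=\{e(P)-\eta(B)\mid P\text{ is a route of }B\},\qquad \mu(B):=e(B)-|B|+1.$$
A bundle has $\Sigma=\{0\}$. In $Z(d,m)$, the vertex $v_{jd+1}$ is adjacent to $v_0$ for even $j$ and to $v_q$ for odd $j$. So $Z(d,m)$ has $\eta=d+2$, $\Sigma=\{0,2d,\ldots,2md\}$ and $\mu=2m$. The fan $F(S)$ has $\eta=41$ and $\Sigma=S$. We write
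$$F^*:=F(\{0,1,3,4\}).$$
The following facts are immediate from Definition~\ref{pieces}.

\begin{ob}\label{ob}
Let $B$ be a link.
\begin{enumerate}[(1)]
\item The parameters $\eta,\lambda,\mu$ are additive over the pieces, and $\Sigma(B)$ is the sumset of the sets $\Sigma$ of the pieces. Every cycle of $B$ lies in one piece.
\item Every vertex of $B$ lies on a longest route. If all bundles of $B$ are paths, then the longest route is unique and spans $B$.
\item Every vertex other than one end of $B$ is at distance at most $\eta(B)-1$ from the other end.
\item In a bundle or a zigzag, every vertex lies on a shortest route.
\end{enumerate}
\end{ob}

The first lemma supplies many lengths with few extra edges, and the second adjusts the number of vertices.

\begin{lem}\label{tuner}
For every integer $\rho\ge11$, there is a link $T(\rho)$, consisting of one fan and some zigzags, with $\Sigma=\{0\}\cup[6,\rho]$, $\lambda\le2\rho+40$ and $\mu=O(\log\rho)$.
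\end{lem}

\begin{lem}\label{filler}
For all integers $d\ge1$ and $w\ge0$, there is a link $\Phi(d,w)$, consisting of bundles, with $\eta=\lambda=2d+2$, with $\lambda+1+w$ vertices, and with $\mu\le w/d+1$. Its cycles have length at most $2d+2$.
\end{lem}

We call $T(\rho)$ a \emph{tuner}. Suppose that a link consists of bundles and of tuners $T(\rho_1),\ldots,T(\rho_j)$, where $j\ge1$, and let $\rho=\rho_1+\cdots+\rho_j$. Then it has $\Sigma=\{0\}\cup[6,\rho]$. If one copy of $F^*$ is added, then
\begin{equation}\label{holes}
\Sigma=[0,\rho+4]\setminus\{2,5\}.
\end{equation}
The missing value $5$ will correspond to the length $k$. The last lemma shows that the other values close almost all non-edges inside a link.

\begin{lem}\label{local}
Let $B$ and $B'$ be links in a graph $G$ that have the same ends and are otherwise disjoint, and let $a\ge0$. Suppose that $\eta(B)+\eta(B')=k-5$, that $F^*$ is a piece of $B$ or of $B'$, and that $[6,\eta(B)+4-a]\subseteq\Sigma(B')$. Let $xy$ be an open non-edge of $G$ with $x,y\in V(B)$. Then either $x$ and $y$ lie in a common fan, or each of them is at distance less than $a$ in $B$ from an end of $B$.
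\end{lem}

\section{Proof of Theorem~\ref{short}}

Let $d=\max\{3,\lfloor k\sqrt{k/n}/100\rfloor\}$ and $m=\lceil k/(4d)\rceil$. Then $3\le d\le k/100$. Let $U$ be the concatenation of $T(2d+5)$ and two copies of $Z(d,m)$. Then
$$\Sigma(U)=\{0\}\cup[6,4md+2d+5]\supseteq[6,k],\qquad \eta(U)\le6d+54,\qquad\lambda(U)\le k+10d+54.$$
Let $W_1$ and $W_3$ be copies of $U$. Let $W_2$ be the concatenation of $U$, $F^*$ and $\Phi(d,w)$, where $w$ is chosen below. Let $W$ be the concatenation of $W_1,W_2,W_3$. The numbers $\eta(W)\le20d+205$ and $\lambda(W)\le3k+32d+209<4k$ do not depend on $w$. Put $\ell=k-5-\eta(W)$, so that $\ell\ge0.59k$, and write
$$n-\lambda(W)-1=p(\ell-1)+w\qquad\text{with }p\ge1\text{ and }0\le w<\ell-1.$$
Let $G$ be obtained by identifying the two ends of $W$ with the two ends of $\Theta:=\Theta(\ell,p)$. Then $|G|=n$ and
$$e(G)-n=p-1+\mu(W)\le\frac nk+O\Big(\frac{nd}{k^2}+\frac kd+\log k\Big)=\frac nk+O\Big(\frac n{k^2}+\sqrt{\frac nk}+\log k\Big).$$

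The graph $G$ is $C_k$-free. Indeed, a cycle in $W$ lies in one piece and has length at most $k/2+3d+3<k$. A cycle in $\Theta$ has length $2\ell>k$. Any other cycle consists of a route of $W$ and a route of $\Theta$. Its length lies in $k-5+\Sigma(W)$, and $5\notin\Sigma(W)$.

Since $G$ has four fans, by Lemma~\ref{greedy} it suffices to show that a non-edge $xy$ is closed whenever $x$ and $y$ lie in no common fan. If both lie in $W_1\cup W_2$, in $W_2\cup W_3$ or in $\Theta$, this follows from Lemma~\ref{local} with $a=0$, because the complementary link contains a copy of $U$. Up to exchanging $x$ and $y$, two cases remain.

If $x\in V(W_1)$ and $y\in V(W_3)$, take a shortest path between them in $W$. It passes through $W_2$ and has length at most $\eta(W)\le k-7$.

Otherwise $x$ is an inner vertex of $\Theta$ and $y$ is an inner vertex of $W$. Choose an end $b$ of $W$ such that a shortest path in $W$ from $b$ to $y$ contains a route of $W_1$ or of $W_3$. Extend this path from $b$ to $x$ in $\Theta$. By Observation~\ref{ob}(3), the resulting path has length at most $(\eta(W)-1)+(\ell-1)=k-7$.

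In both cases, $G+xy$ has a cycle through $xy$ of length at most $k-6$ that contains a shortest route of a copy of $U$. Since $[6,k]\subseteq\Sigma(U)$, changing this route gives a $k$-cycle.\qed

\section{Proof of Theorem~\ref{long}}

Let $s=n-k$, so that $1000\le s\le4k$. A $k$-cycle may now have to contain almost all vertices, so we use a wheel whose rim is made of links.

We first choose the parameters. Let $N_0=\lceil2k/s+21\log(2k)\rceil$. By the prime number theorem, the product of the primes in $[N_0+1,2N_0]$ exceeds $2^{N_0}\ge(2k)^{21}$ when $k$ is large. So one of these primes, say $N$, divides none of the $21$ integers $k-3-3j$ with $j\in[-18,2]$. Hence there are integers $p$ and $\Lambda$ with
$$k-3=N\Lambda+3p,\qquad 3\le p\le N-19.$$
Since $k/N-3\le\Lambda\le k/N$, we have $200\le\Lambda\le s/2$ for large $k$. Put
$$L:=(N+2)\Lambda+3p=k-3+2\Lambda,\qquad w:=n-L-1=s+2-2\Lambda\ge0.$$
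Write $\Lambda-6=\rho_1+\cdots+\rho_{10}$, where the $\rho_i$ differ by at most one.

Take links $B_1,\ldots,B_{N+2}$, each with $\lambda(B_i)=\Lambda$ and each beginning and ending with a $6$-path, as follows. For $i\in[10]$, the link $B_{5+i}$ consists of $T(\rho_i)$ and two paths. The link $B_{16}$ consists of $F^*$ and two paths. The link $B_{22}$ consists of $\Phi(\lfloor\Lambda/3\rfloor,w)$ and two paths. Every other $B_i$ is a $\Lambda$-path.

Concatenate these links cyclically, inserting a $3$-path between $B_j$ and $B_{j+1}$ for each $j\in[21,20+p]$. The resulting graph is the \emph{rim}. The $B_i$ are its \emph{long segments}, the inserted $3$-paths are its \emph{short segments}, and the ends of the segments are its \emph{junctions}. No two short segments are consecutive. Let $G$ be obtained by joining a new vertex $h$ to all junctions. Then $|G|=L+w+1=n$ and
$$e(G)-n=O(N+\log\Lambda+w/\Lambda)=O(N).$$
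By Lemma~\ref{greedy}, it suffices to prove that $G$ is $C_k$-free and has $O(N)$ open non-edges.

Consider a cycle that passes through some segments along longest routes. By (\ref{holes}), changing these routes reduces its length by an element of
$$D:=[0,\Lambda-2]\setminus\{\Lambda-7,\Lambda-4\}.$$
Moreover, the following hold.
\begin{enumerate}[(R1)]
\item If the cycle passes through all of $B_6,\ldots,B_{16}$, then every reduction in $D$ is possible.
\item If it passes through all but at most three long segments, then every integer reduction between $0$ and $\Lambda/2$ is possible.
\end{enumerate}
For (R2), note that at least seven tuners remain, and the sum of their parameters is at least $\Lambda/2+6$.
\medskip

\noindent{\bf Claim 1.} $G$ is $C_k$-free.
\medskip

\noindent{\bf Proof.} A cycle inside a segment has length at most $2\Lambda<k$. Any other cycle avoiding $h$ goes round the rim, so its length is at least $L-(\Lambda-2)>k$.

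A cycle through $h$ omits a non-empty sequence of consecutive segments and passes through all the others. Let $z$ be the sum of $\lambda$ over the omitted segments. Then $z\in\{3,\Lambda,\Lambda+3,\Lambda+6\}$ or $z\ge2\Lambda$. The cycle has length $L+2-z-\delta=k+(2\Lambda-1-z)-\delta$ for some $\delta\in D$. But $2\Lambda-1-z$ is negative or belongs to $\{2\Lambda-4,\Lambda-1,\Lambda-4,\Lambda-7\}$, so it is not in $D$.\qed

\noindent{\bf Claim 2.} Each segment contains $O(1)$ open non-edges.
\medskip

\noindent{\bf Proof.} This is clear for short segments. Let $B$ be a long segment, and choose $B_j\ne B$ with $j\in\{22,23\}$. Since $p\ge3$, both segments next to $B_j$ are short. In the rim, replace $B_j$ and these two short segments by a $2$-path through $h$. The result is the union of $B$ and a link $B'$ with the same ends, and
$$\eta(B)+\eta(B')=L-(\Lambda+6)+2-(\Lambda-2)=k-5.$$
The link $B'$ contains all of $B_6,\ldots,B_{16}$ other than $B$. So $\max\Sigma(B')=\Lambda-2-(\Lambda-\eta(B))=\eta(B)-2$, and $[6,\eta(B)-2]\subseteq\Sigma(B')$. Now apply Lemma~\ref{local} with $a=6$. The claim follows because $B$ has at most one fan, and begins and ends with a $6$-path.\qed

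\noindent{\bf Claim 3.} There are $O(N)$ open non-edges containing $h$.
\medskip

\noindent{\bf Proof.} Only $O(N)$ vertices are within distance three of a junction in the rim. Let $y$ be any other vertex of the rim. Take an $L$-cycle of the rim through $y$, and orient it so that the distance $j$ from the start of the segment of $y$ to $y$ satisfies $\Lambda/2\le j\le\Lambda-4$. Follow this cycle forwards from $y$ to the start of the preceding long segment, and return to $y$ through $h$. For some $b\in\{0,1\}$, this cycle of $G+hy$ has length
$$L+2-(j+\Lambda+3b)=k+\Lambda-1-j-3b,$$
which lies between $k$ and $k+\Lambda/2$. By (R2), $hy$ is closed.\qed

\noindent{\bf Claim 4.} There are $O(N)$ open non-edges $xy$ such that $x$ and $y$ lie on the rim but in no common segment.
\medskip

\noindent{\bf Proof.} By Observation~\ref{ob}(2), the rim has an $L$-cycle $Q$ through $x$ and $y$. Given an orientation of $Q$, let $Q[a,b]$ be the path that runs forwards from $a$ to $b$. Choose a junction $u\ne x$ on $Q[y,x]$ and a junction $v\ne y$ on $Q[x,y]$. The disjoint paths $Q[x,v]$ and $Q[y,u]$, together with $vh$, $hu$ and $xy$, form a cycle of $G+xy$. We call $z:=e(Q[u,x])+e(Q[v,y])$ its \emph{loss}. Its length is
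\begin{equation}\label{loss}
L+3-z=k+2\Lambda-z.
\end{equation}
In the \emph{initial choice}, $u$ and $v$ are the last junctions strictly before $x$ and $y$, respectively. Then $2\le z\le2\Lambda$. Moving $u$ or $v$ back to the preceding junction increases the loss by $3$ or by $\Lambda$. Let $X=V(B_5)\cup\cdots\cup V(B_{17})$.
\medskip

{\bf Case A:} $x,y\notin X$. For each orientation, start with the initial choice. Move back whichever of $u,v$ lies on the longer of $Q[y,x]$ and $Q[x,y]$, stopping as soon as the loss exceeds $\Lambda$. This is possible because $L/2>2\Lambda$. At most one further long segment is omitted, so the cycle still passes through $B_6,\ldots,B_{16}$. Let $z,z'\in[\Lambda+1,2\Lambda]$ be the losses obtained for the two orientations.

Suppose that $xy$ is open. By (\ref{loss}) and (R1), we have $z,z'\in\{\Lambda+1,\Lambda+4,\Lambda+7\}$. So $z+z'$ is congruent modulo $\Lambda$ to one of $2,5,8,11,14$.

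On the other hand, the two paths omitted at $x$, one for each orientation, together form a path between two junctions. Its length is at most $4\Lambda$, so it contains at most five short segments. The same holds at $y$. Hence $z+z'\equiv3b\pmod\Lambda$ for some $b\in[0,10]$. This is a contradiction, since $\Lambda\ge200$.
\medskip

{\bf Case B:} one of $x,y$, say $x$, lies in $X$. Suppose first that, for some orientation, the initial loss is congruent modulo $\Lambda$ to $-t$, where $0\le t\le\Lambda/2$. Then it equals $2\Lambda-t$ or $\Lambda-t$. In the second case, move $u$ back once if $e(Q[y,x])\ge2\Lambda$, and move $v$ back once otherwise. The newly omitted segment lies within distance $4\Lambda$ of $x$ on $Q$. It is therefore one of $B_1,\ldots,B_{21}$, between which there is no short segment. So in both cases we obtain the loss $2\Lambda-t$, and $xy$ is closed by (\ref{loss}) and (R2).

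Let $z,z'$ be the initial losses for the two orientations. If $y$ lies in no short segment, then $z+z'\equiv0\pmod\Lambda$, so one orientation has the above property. If $y$ lies in a short segment, then $z+z'\equiv3\pmod\Lambda$, so one orientation has this property unless $z\equiv1$ or $2\pmod\Lambda$. There are $4p$ such vertices $y$. For each of them, the congruence leaves at most two positions for $x$ on the longest route of each of $B_5,\ldots,B_{17}$, apart from their ends. These routes are unique and spanning by Observation~\ref{ob}(2). Thus only $O(p)=O(N)$ non-edges can be open.\qed

By Claims 1--4 and Lemma~\ref{greedy}, $sat(n,C_k)\le n+O(N)=n+O(k/s+\log k)$. This completes the proof of Theorem~\ref{long}.\qed

\section*{Appendix}

\noindent{\bf Proof of Lemma~\ref{tuner}:} Write $\rho=r+6t$ with $r\in[11,16]$ and $t\ge0$. Write $t=1+2+\cdots+2^{j-1}+t'$ with $j\ge0$ and $0\le t'<2^j$. The subset sums of these summands are exactly the integers in $[0,t]$. Concatenate $F(\{0\}\cup[6,r])$ with one zigzag $Z(3b,1)$ for each non-zero summand $b$. Since $[6,r]$ contains at least six integers,
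$$\Sigma=(\{0\}\cup[6,r])+\{0,6,\ldots,6t\}=\{0\}\cup[6,\rho].$$
The zigzag $Z(3b,1)$ has $\lambda=9b+2\le12b$ and $\mu=2$. So the whole link has $\lambda\le41+r+12t\le2\rho+40$ and $\mu=O(\log\rho)$.\qed

\noindent{\bf Proof of Lemma~\ref{filler}:} Write $w=ad+j$ with $0\le j<d$. If $j=0$, concatenate $\Theta(d+1,a+1)$ and a $(d+1)$-path. Otherwise, concatenate $\Theta(d+1,a+1)$, $\Theta(j+1,2)$ and a $(d-j)$-path.\qed

\noindent{\bf Proof of Lemma~\ref{local}:} Suppose that $x$ and $y$ lie in no common fan, and let $\eta=\eta(B)$. We first find a route $P$ of $B+xy$ through $xy$.

Suppose that $x$ and $y$ lie in no common piece. Then $B$ is the concatenation of two links, one containing $x$ and the other $y$, whose common end is neither $x$ nor $y$. By Observation~\ref{ob}(3), there is such a route with $e(P)\le\eta-1$.

Suppose now that $x$ and $y$ lie in a common piece $A$, which is a bundle or a zigzag. Let $f(v)$ be the distance in $A$ from its first end to $v$, and assume $f(x)\le f(y)$. By Observation~\ref{ob}(4), $A$ has shortest routes $P_x$ and $P_y$ through $x$ and $y$. Along each of them, $f$ increases by one at every step.
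\begin{itemize}
\item If $f(y)-f(x)\ne1$, follow $P_x$ up to $x$, then $xy$, and then $P_y$ from $y$. This is a route of $A+xy$ of length $\eta(A)+1-(f(y)-f(x))$.
\item If $f(y)-f(x)=1$, follow $P_y$ up to $y$, then $yx$, and then $P_x$ from $x$. As $x$ and $y$ are non-adjacent, $x\notin V(P_y)$ and $y\notin V(P_x)$. So this is a route of $A+xy$ of length $\eta(A)+2$.
\end{itemize}
Extend it to $P$ by shortest routes of the other pieces.

Thus either $e(P)\le\eta-1$, or $e(P)\in\{\eta+1,\eta+2\}$ and $P$ contains a shortest route of every fan of $B$. Together with a shortest route of $B'$, the path $P$ forms a cycle of length $k-5+e(P)-\eta$. If $e(P)\in\{\eta+1,\eta+2\}$, then lengthening the route in $F^*$ by $4$ or $3$ gives a $k$-cycle. If $a<e(P)\le\eta-1$, then $5+\eta-e(P)\in[6,\eta+4-a]\subseteq\Sigma(B')$, and changing the route in $B'$ gives a $k$-cycle. Since $xy$ is open, we conclude that $e(P)\le a$. Hence each of $x,y$ is at distance less than $a$ from an end of $B$.\qed

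\end{document}
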